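\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathfrak X}
\newcommand{\LX}{\mathrm L\mathfrak X}
\newcommand{\IX}{\Lambda\mathfrak X}
\newcommand{\St}{\mathfrak S}
\newcommand{\g}{\mathfrak g}
\newcommand{\gb}{\bar{\mathfrak g}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\ep}{\varepsilon}
\newcommand{\hP}{\widehat P}
\newcommand{\BM}{H^{\mathrm{BM}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Ghost loops and the Lie bialgebra of equivariant string topology for stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
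\maketitle

\begin{abstract}
Ginot and Noohi proved that the shifted $S^1$-equivariant homology of the free loop stack of an oriented stack $\XX$ is a graded Lie algebra. Let $\XX$ be the quotient of a manifold by a compact Lie group. Over any field, we show that the ghost loops are central, that the bracket extends to homology relative to the ghost loops, and that this homology carries a Lie cobracket satisfying Drinfeld's compatibility. For an orbifold of any dimension whose isotropy groups have invertible order, the result is an involutive Lie bialgebra. We also show that the string Lie algebra of the classifying stack of a finite group is abelian in every characteristic.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The equivariant homology of the free loop space of an oriented manifold has two basic operations, both due to Chas and Sullivan. The string bracket \cite{CS1} joins two loops where they meet. The string cobracket \cite{CS2} cuts a loop where it meets itself, and is defined relative to the constant loops. With rational coefficients they form an involutive Lie bialgebra \cite{CS2}, which for surfaces is that of Goldman and Turaev \cite{Go,Tu,Ch}.

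Ginot and Noohi \cite{GN} extended the first operation to an oriented stack $\XX$ of dimension $d$. Their main theorem states that
$$\g=H_*^{S^1}(\LX)[2-d]$$
is a graded Lie algebra. They announced a study of the cobracket and of the role of ghost loops, which to our knowledge has not appeared. The purpose of this paper is to construct the cobracket for stacks and to prove the bialgebra relations.

We work with oriented stacks $\XX=[M/G]$, where $G$ is a compact Lie group acting smoothly with finitely many orbit types. This class includes manifolds, the oriented classifying stacks of compact Lie groups, and all compact oriented orbifolds \cite{Pa}. The constant loops are replaced by the ghost loops, that is, by the inertia stack $\IX$. Put
$$\gb=H_*^{S^1}(\LX,\IX)[2-d].$$
Our first result holds for all these stacks (see Section~\ref{S:notation} for the signs).

\begin{thm}\label{T:general}
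Take coefficients in any field.
\begin{enumerate}
\item The image of $H^{S^1}_*(\IX)$ is central in $\g$. There is an antisymmetric bracket on $\gb$ such that $\g\to\gb$ preserves brackets. It satisfies the Jacobi identity whenever two of the three arguments come from $\g$, so $\gb$ is a $\g$-module.
\item There is a cobracket on $\gb$, of degree $2(2-d)$, which makes $\gb$ a graded Lie coalgebra.
\item The bracket and the cobracket satisfy Drinfeld's compatibility on all of $\gb$.
\end{enumerate}
\end{thm}

The second result gives the full Chas--Sullivan structure.

\begin{thm}\label{T:IBL}
With these operations, $\gb$ is an involutive Lie bialgebra in each of the following cases:
\begin{enumerate}
\item $\XX$ is an orbifold of any dimension, and the orders of its isotropy groups are invertible in the coefficient field;
\item $\XX$ is an orbifold of dimension $3$, and the field is arbitrary;
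\item $d\le 2$, and the stack and the field are arbitrary.
\end{enumerate}
It is a Lie bialgebra for every $\XX$ of dimension $3$ and every field.
\end{thm}

For manifolds, the cobracket and its non-equivariant version \cite{GH} have been studied extensively. Algebraic models are given in \cite{NW,CV}, and \cite{LO} derives the Lie bialgebra from a non-equivariant structure. For orbifolds and stacks, the earlier work \cite{LUX,BGNX,GN} treats the loop product, the string bracket, and the pair-of-pants coproduct of degree $-d$, which is a different operation. Ghost loops were studied in \cite{LU,BGNX}.

Two difficulties are specific to stacks. The circle acts nontrivially on $\IX$, so it is not evident that the bracket passes to $\gb$. Also, ghost loops cannot be moved into general position. We represent the operations by bivariant classes and control degenerate configurations by their codimension. Those of too small codimension are removed by a push-off along velocity vectors or, for involutivity, localized at the critical points of a Morse function.

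Several ideas are taken from the manifold case. The cancellation of generic configurations is that of \cite{CS2}. So are the observations that constant loops produce degenerate chains and that derivatives matter when a cycle of chords collapses. Enlarging a family until its evaluation maps are submersions is familiar from de Rham chains \cite{Ir}, and vector fields are used to control Euler class terms in \cite{NW}.

\medskip
\noindent{\em Plan of the paper}
\smallskip

Section~\ref{S:strings} describes a model for the loop stack in which ghost loops have length zero. Section~\ref{S:bivariant} sets up the bivariant classes and a vanishing lemma. The operations are defined in Section~\ref{S:operations}. In Section~\ref{S:relations} we prove Theorem~\ref{T:general} and the cases of Theorem~\ref{T:IBL} that follow from dimension counts. Section~\ref{S:orbifolds} completes the proof for orbifolds, and Section~\ref{S:examples} gives examples.

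\medskip
\noindent{\em Further questions}
\smallskip

One would like $\gb$ to be an involutive Lie bialgebra for every oriented stack and every field. We neither prove nor disprove this. Outside the cases of Theorem~\ref{T:IBL}, two relations remain open: the Jacobi identity when two arguments do not come from $\g$, and involutivity. Each is reduced here to a single degenerate configuration, the two exceptions in Lemma~\ref{L:codim}. We do not treat the non-differentiable Hurewicz stacks or the general coefficient rings allowed in \cite{GN}.

\section{Notation and conventions}\label{S:notation}

Throughout, $k$ is a field, $G$ is an oriented compact connected Lie group, and $M$ is an oriented $G$-manifold with finitely many orbit types and a complete invariant metric. Connectedness of $G$ is no restriction, since one can embed $G$ in a special unitary group and induce. We put
$$\XX=[M/G],\qquad d=\dim M-\dim G,\qquad \ep=(-1)^d,$$
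and call $\XX$ an orbifold if the isotropy groups are finite. See \cite{Br} for the slice theorem, Mostow's embedding theorem, and Gleason's theorem that a free action of a compact Lie group on a completely regular space is locally trivial.

Parameter spaces are locally compact and metrizable, and $\BM_*(R)$ is the dual of the sheaf cohomology $H_c^*(R;k)$. For an open subset $O$, the sheaf $k_O$ is extended by zero. Functors on sheaves are derived \cite{KS}. We use base change for $r_!$, and the fact that $r_!k$ lies in degrees $\le n$ if the fibres of $r$ have covering dimension $\le n$.

Let $V$ be a graded vector space, and let $\mu\colon V^{\otimes2}\to V$ and $\delta\colon V\to V^{\otimes 2}$ have degree $2-d$. Write $\tau$ for the flip and $\zeta$ for a cyclic permutation of three factors, both with Koszul signs. The axioms of an involutive Lie bialgebra on $V[2-d]$ are, in terms of $V$,
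\begin{gather}
\mu\tau=-\ep\mu,\qquad \tau\delta=-\ep\delta,\label{E:anti}\\
\mu(\mu\otimes1)(1+\zeta+\zeta^2)=0,\label{E:jac}\\
(1+\zeta+\zeta^2)(\delta\otimes1)\delta=0,\label{E:cojac}\\
\delta\mu=\ep\,(1-\ep\tau)(\mu\otimes1)(1\otimes\delta)(1-\ep\tau),\label{E:drin}\\
\mu\delta=0.\label{E:inv}
\end{gather}
They are antisymmetry, Jacobi, co-Jacobi, Drinfeld compatibility and involutivity. We use these multilinear identities in every characteristic.

From \cite{BGNX,GN} we take the loop product $\star$, the projection $q\colon\LX\to[S^1\backslash\LX]$ and the transfer $T$. The operator $D=Tq_*$ makes $(H_{*+d}(\LX),\star,D)$ a BV algebra, and $q_*T=0$. The string bracket is $\{x,y\}=(-1)^{|x|}q_*(Tx\star Ty)$.

\section{Strings and ghost loops}\label{S:strings}

\subsection{The stack of strings}

\begin{defn}
A \emph{family of strings} over a space $P$ consists of:
\begin{itemize}
\item a principal bundle $C\to P$ with group $S^1=\R/\Z$, and a principal $G$-bundle $E\to C$;
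\item a lift to $E$ of the action of $\R$ on $C$, commuting with $G$, called the \emph{flow};
\item an equivariant map $u\colon E\to M$;
\item a continuous \emph{length} $\ell\colon P\to[0,\infty)$, such that $u$ is invariant under the flow over $\{\ell=0\}$.
\end{itemize}
Strings of length zero are \emph{ghosts}. A \emph{marking} is a section of $C$. The family is \emph{smooth} if $u$ has continuous derivatives of all orders along the flow.
\end{defn}

Let $\St$ be the stack of strings and $\St_0$ the substack of ghosts. Following the flow from a point of $E$ gives an element of
$$\mathcal P=\{(\gamma,g)\in C([0,1],M)\times G:\ \gamma(1)=g\gamma(0)\},$$
where $g$ is the holonomy. Let $\mathcal I=\{(x,g):gx=x\}\subset\mathcal P$ and
$$\mathcal Q=\big((0,\infty)\times\mathcal P\big)\cup\big(\{0\}\times\mathcal I\big)\subset[0,\infty)\times\mathcal P.$$
Marked strings form the stack $[\mathcal Q/G]$, and marked ghosts form $[\mathcal I/G]=\IX$. Thus $\St_0=[S^1\backslash\IX]$.

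\begin{lem}
Forgetting the flow and the length gives a weak equivalence $\St\to[S^1\backslash\LX]$.
\end{lem}

\begin{proof}
The target classifies the triples $(C,E,u)$, by \cite[\S6]{GN}. It suffices to compare marked objects. Increasing $\ell$ shows that $\mathcal Q\to\mathcal P$ is an equivariant homotopy equivalence. The map $[\mathcal P/G]\to\LX$ is the base change of the standard weak equivalence $[G/G]\to\mathrm L[*/G]$ along the fibre bundle $\LX\to\mathrm L[*/G]$.
\end{proof}

From now on $V=H_*(\St,\St_0)=H^{S^1}_*(\LX,\IX)$, and $\pr\colon H_*(\St)\to V$ is the projection.

\subsection{Families and homology classes}

If $P$ carries a family of $m$ strings, let $P^\circ$ be the open set where none of them is a ghost.

\begin{lem}\label{L:families}
\begin{enumerate}
\item For compact families $P$ of $m$ strings there are natural maps $\BM_*(P^\circ)\to V^{\otimes m}$, $z\mapsto[z]$, which exhibit $V^{\otimes m}$ as the colimit of these groups. Every class is represented by a smooth family over a finite complex.
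\item Let $P$ be compact, and suppose that the family over $P^\circ$ is pulled back along a proper surjection $\phi\colon P^\circ\to U$. If $\phi_*z=0$, then $[z]=0$.
\end{enumerate}
The analogue of (1) holds for the absolute homology of strings and of marked strings, with $\BM_*(P)$ in place of $\BM_*(P^\circ)$.
\end{lem}

\begin{proof}
The atlas $\mathcal Q\to\St$ is the universal bundle $E$, whose fibres are compact manifolds. The space $\mathcal P$ is a Banach manifold. So $\mathcal Q$ is an ANR, because it contains the homotopy dense subset $(0,\infty)\times\mathcal P$ of $[0,\infty)\times\mathcal P$. By the slice theorem $\mathcal I$ is locally real analytic, hence also an ANR. The terms of the nerve of the atlas, and their ghost parts, are therefore ANRs.

Let $\partial\subset\St^m$ be the locus where some string is a ghost. It follows that $(\St^m,\partial)$ has the homotopy type of a CW pair, and that its singular and sheaf cohomology agree. A compact family lifts to the classifying space, uniquely up to homotopy \cite{No}, and then deforms into a finite subcomplex. Together with the K\"unneth formula, this gives the first part of (1). To smooth a family, embed $M$ in a representation, convolve $u$ along the flow and retract to $M$. This leaves ghosts unchanged.

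For (2), closed subsets of metrizable spaces are taut. At each level of the nerve, invariant neighbourhoods of $\partial$ are cofinal, since the groupoid is proper. Hence any $\alpha\in H^*(\St^m,\partial)$ lifts to $H^*(\St^m,\mathfrak N)$ for some open substack $\mathfrak N\supset\partial$. The complement of $\mathfrak N$ has compact preimage in $U$. So the pullback of $\alpha$ to $H_c^*(P^\circ)$ comes from $H^*_c(U)$, and $\langle\alpha,[z]\rangle=0$.
\end{proof}

\section{Bivariant classes for families of strings}\label{S:bivariant}

\subsection{Operations}

Let $P$ carry a family of strings. For $r\colon R\to P$ put
$$B^j(R/P)=\Hom\big(r_!k_R,\ k_{P^\circ}[j]\big),$$
computed in the derived category of sheaves on $P$. Such classes pull back along maps to $P$, push forward along proper maps of $R$, and restrict to open subsets of $R$. A closed subset $Z\subset R$ gives an exact sequence, in which we omit the base:
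\begin{equation}\label{E:exact}
B^{j-1}(R\setminus Z)\to B^j(Z)\to B^j(R)\to B^j(R\setminus Z)\to B^{j+1}(Z).
\end{equation}
If $R$ itself carries a family of strings, composition gives a product
$$B^i(R^\circ/P)\otimes B^j(R'/R)\to B^{i+j}(R'/P).$$
For compact $P$, a class $\beta\in B^j(R/P)$ induces $H_c^*(R)\to H_c^{*+j}(P^\circ)$. We write the dual map as $z\mapsto\beta\cap z$.

An \emph{operation} assigns to each compact family $P$ of $m$ input strings a proper map $R\to P$, a family of $n$ output strings over $R$, and a class in $B^j(R^\circ/P)$, compatibly with pullback. By Lemma~\ref{L:families} it induces a map $V^{\otimes m}\to V^{\otimes n}$ of degree $-j$. Products of classes induce composites. Operations are also defined on open subsets of compact families, by restriction.

\subsection{Chords}

Let $F,F'$ be principal $G$-bundles over a space $Y$, with equivariant maps $u,u'$ to $M$. Let $r\colon Y'\to Y$ be the space of isomorphisms $h\colon F_y\to F'_y$ with $u'h=u$. It is the pullback of the diagonal of $\XX$, and is closed in the bundle of all isomorphisms. On that bundle, pull back the equivariant Thom class of the diagonal of $M$ along $(u,u'h)$. Integration over the fibre $G$ then gives a class
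$$\theta\colon r_*k_{Y'}\to k_Y[d].$$
It induces the Gysin map used to define $\star$ in \cite{BGNX}. Exchanging $F$ and $F'$ multiplies it by $\ep$.

A \emph{chord} $e=(a,b,h)$ consists of distinct points $a,b$ on the circles of a family and an isomorphism $h\colon E_a\to E_b$ with $uh=u$. Integrating $\theta$ over the positions of $(a,b)$ gives a class $\sigma_e$ of degree $d-2$. For the reversed chord $\bar e$, and for two chords with four distinct ends, we have
\begin{equation}\label{E:signs}
\sigma_{\bar e}=-\ep\,\sigma_e,\qquad \sigma_{e_1}\sigma_{e_2}=\ep\,\sigma_{e_2}\sigma_{e_1}.
\end{equation}

\emph{Surgery} along $e$ cuts $E$ over $a$ and $b$. It glues the arc arriving at $a$ to the arc leaving $b$ by $h$, and the arc arriving at $b$ to the arc leaving $a$ by $h^{-1}$. The two seams are the \emph{junctions}. An arc that occupies a fraction $t$ of a string has length $t\ell$, and the new strings are parametrized proportionally to length.

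\subsection{Thickenings}

Let $P$ be a compact family. A \emph{thickening} is a family over $\hP=P\times\DD$, with $\DD\subset\R^N$ a small open ball, of the form
$$u_\xi=\exp_u\Big(\ell\sum_i\xi_iv_i\Big).$$
Here the $v_i$ are equivariant sections of $u^*TM$. We require that, for each point of $P$, evaluation at up to four distinct points of its strings of positive length is a submersion in $\xi$. For a smooth family we take smooth $v_i$ and require the same of $1$-jets.

Thickenings exist. Take finitely many spanning sections and multiply them by trigonometric polynomials of degree $\le4$ in local trivializations of $C$, cut off by a partition of unity on $P$. Any two thickenings are contained in a third, after shrinking the balls. A thickening does not move ghosts.

We say that $R\to\hP$ has \emph{codimension $\ge c$} if the fibres of $R\to P$ have dimension $\le N-c$.

\begin{lem}\label{L:vanish}
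Let $r\colon R\to\hP$ have codimension $\ge c$. Then $B^j(R/\hP)$ and $\Hom(r_!k_R,k_{\hP}[j])$ vanish for $j<c$. If $R$ lies over the complement of $P^\circ$, then also $B^c(R/\hP)=0$.
\end{lem}

\begin{proof}
Let $\pi\colon\hP\to P$ be the projection and $\mathcal F$ a sheaf on $P$. Since $\pi^!=\pi^*[N]$,
$$\Hom(r_!k_R,\pi^*\mathcal F[j])=\Hom\big((\pi r)_!k_R,\mathcal F[j-N]\big).$$
The complex $(\pi r)_!k_R$ lies in degrees $\le N-c$, so this group vanishes for $j<c$. For $j=c$ it is $\Hom(\mathcal H^{N-c}(\pi r)_!k_R,\mathcal F)$. In the last case of the lemma, the stalks of $\mathcal F=k_{P^\circ}$ vanish wherever those of the source do not.
\end{proof}

\section{The string bracket and cobracket relative to ghost loops}\label{S:operations}

In this section a family may contain further strings, which are carried along unchanged.

\subsection{The cobracket}

Let $R_\delta\to P$ be the space of triples $(a,t,h)$ with $a\in C$, $t\in[0,1]$, and $h\colon E_a\to E_{a+t}$ satisfying $uh=u$. Write the string as $(\gamma,g)$, starting from a point of $E_a$. Then $h$ corresponds to an element $g_1\in G$ with $\gamma(t)=g_1\gamma(0)$. The outputs are
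$$(\gamma|_{[0,t]},\,g_1)\quad\text{and}\quad(\gamma|_{[t,1]},\,gg_1^{-1}),$$
of lengths $t\ell$ and $(1-t)\ell$. They vary continuously on all of $R_\delta$. On $R_\delta^\circ$ we have $0<t<1$, and they are the result of surgery along the chord $e=(a,a+t,h)$. The first output contains the arc leaving $a$.

The class $\sigma_e\in B^{d-2}(R^\circ_\delta/P)$ defines an operation. The induced map $\delta\colon V\to V\otimes V$ is the \emph{string cobracket}.

\subsection{The bracket}

Let $A_1,A_2$ be two strings, of lengths $\ell_1,\ell_2$. Consider the chords $(a,b,h)$ from $A_1$ to $A_2$, together with a number $\lambda\in[0,1]$ such that $\lambda(\ell_1+\ell_2)=\ell_1$. The output is the concatenation, of length $\ell_1+\ell_2$, in which $A_1$ occupies the fraction $\lambda$.

When $\lambda=0$, the string $A_1$ is a ghost. Its holonomy at $a$, transported by $h$, is an automorphism $g$ of $E_b$, and the output is $A_2$ reglued at $b$ by $g$. We identify two such points if they lie over the same point of $P$ and have the same $(b,g)$. We do the same symmetrically for $\lambda=1$. This relation is closed, and the quotient $R_\mu$ is proper over $P$.

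The output descends to $R_\mu$. Indeed, for $\lambda<1$ it is given by a continuous equivariant map from the bundle with fibre $E_b$ to $\mathcal Q$, which respects the relation. For $\lambda>0$ use $E_a$ instead, and glue on the overlap by $h$.

\begin{prop}\label{P:extension}
Over a thickening $\hP$, the space $Z=R_\mu^\circ\setminus R_\mu|_{\hP^\circ}$ has codimension $\ge d-1$. The class $\sigma_e$ on $R_\mu|_{\hP^\circ}$ extends uniquely to $B^{d-2}(R_\mu^\circ/\hP)$. The restriction of this extension to $\xi=0$ is independent of the thickening and defines an operation.
\end{prop}

\begin{proof}
On $Z$ exactly one of the two strings is a ghost, say $A_1$. Fix a point of $P$. By parallel transport, every point of $Z$ over it is represented by a chord with a prescribed end $a$. For fixed $b$, the pairs $(\xi,h)$ with $u_\xi h=u_\xi$ form a manifold of dimension $N-d$, which maps smoothly to the pairs $(\xi,g)$. Letting $b$ vary, we find that the fibre of $Z$ has dimension $\le N+1-d$.

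By Lemma~\ref{L:vanish}, $B^{d-2}(Z)=B^{d-1}(Z)=0$. The sequence \eqref{E:exact} gives existence and uniqueness. Uniqueness implies compatibility with pullback and with enlarging the thickening.
\end{proof}

We denote the induced map by $\mu\colon V\otimes V\to V$. The same uniqueness holds on every open subset of $R_\mu^\circ$. It shows that the class is compatible with external products, so in the presence of further strings it induces $\mu\otimes1$ or $1\otimes\mu$. Together with \eqref{E:signs}, it also gives \eqref{E:anti}.

Absolute classes are represented by families with $\ell=1$. For these, $\sigma_e$ is the product of two circle transfers and the Gysin class. Therefore
\begin{equation}\label{E:compare}
\mu(\pr x\otimes\pr y)=\pm\pr q_*(Tx\star Ty),
\end{equation}
with the sign prescribed by the shift of degrees. Thus $\g\to\gb$ preserves brackets.

\begin{prop}\label{P:central}
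The image of $H_*(\St_0)$ is central in $\g$.
\end{prop}

\begin{proof}
Let $P$ be the product of a family of ghosts and a family with $\ell=1$. The string bracket is computed by $\sigma_e$ on the space of chords, with concatenation as output. Changing the fraction $\lambda$ is a homotopy of outputs, so we may take $\lambda=0$. The output then factors through $R_\mu$, which has codimension $\ge d-1$ over a thickening. By Lemma~\ref{L:vanish}, $\sigma_e$ pushes forward to zero in $\Hom(r_*k_{R_\mu},k_{\hP}[d-2])$.
\end{proof}

\section{The bialgebra relations}\label{S:relations}

Fix one of the relations \eqref{E:jac}--\eqref{E:inv}, a compact smooth family $P$ of inputs, and a thickening $\hP$. Each term of the relation is a composite of two operations, with spaces $R_2\to R_1\to\hP$ and classes $\beta_1,\beta_2$. Let $K$ be the disjoint union of the spaces $R_2$. Let
$$\beta\in B^{2d-4}(K^\circ/\hP)$$
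be the signed sum of the products $\beta_1\beta_2$, after moving all terms to one side. We compare the terms in a common quotient of $K^\circ$.

\subsection{Surgery data}

A point of $K^\circ$ determines a \emph{surgery datum}. It consists of the finite set $S$ of points at which the inputs of positive length are cut, the way in which the arcs are reconnected, the gluing isomorphisms, and the numbering of the outputs. Ghosts absorbed along the way affect only the gluing isomorphisms. Let $U$ be the quotient of $K^\circ$ that identifies points with the same image in $\hP$ and the same datum.

\begin{lem}\label{L:descent}
The space $U$ is locally compact and metrizable, the map $K^\circ\to U$ is proper, and the outputs descend to $U$.
\end{lem}

\begin{proof}
Away from its junctions, the output bundle $E'\to C'$ is identified with an open subset of $E$. The junctions and this identification vary continuously on $K^\circ$. Two points over the same point of $\hP$ are equivalent exactly when an isomorphism $\psi$ of their outputs respects both. Such a $\psi$ is unique.

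Take two convergent sequences of pairwise equivalent points. The isomorphisms $\psi$ have a convergent subsequence, because each is determined by the image of one point per string and the fibres of $E'$ are compact. The limit again respects the junctions and the identifications. So the relation is closed on $K^\circ$, and the induced relations on $C'$ and $E'$ are closed.

The point of $\hP$ and the output lengths are constant on equivalence classes, and they define a proper map on $K^\circ$. Hence the quotient maps are proper. The groups $S^1$ and $G$ act freely on the quotients of $C'$ and $E'$, which are therefore principal bundles by Gleason's theorem. The flow, $u$ and $\ell$ descend.
\end{proof}

By Lemma~\ref{L:families}(2), the relation holds on the classes carried by $P$ if $\beta$ pushes forward to zero in $B^{2d-4}(U/\hP)$.

\subsection{Generic configurations}

Let $U_{\rm gen}\subset U$ be the open set where $S$ has four points. There no input is a ghost, and the datum consists of two chords $e_1,e_2$ with distinct ends. The map $K^\circ\to U$ is a finite covering over $U_{\rm gen}$. Its sheets are the admissible ways of ordering and orienting the chords.

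\begin{lem}\label{L:generic}
The space $U_{\rm gen}$ has codimension $\ge2d-4$, and the image of $\beta$ vanishes on it.
\end{lem}

\begin{proof}
Each chord has two free ends and imposes $d$ conditions, which gives the codimension. By Lemma~\ref{L:vanish}, $B^j$ vanishes on all open subsets of $U_{\rm gen}$ for $j<2d-4$. So $B^{2d-4}$ is a sheaf there, and we may argue locally. Write $\sigma_i=\sigma_{e_i}$. In each case the contributions below cancel by \eqref{E:signs}.

\emph{Jacobi.} The chords connect the inputs in a chain. Name them $A_1,A_0,A_2$, with $A_0$ in the middle, so that this order is a cyclic permutation of the given one. Orient $e_i$ from $A_i$ to $A_0$. The two sheets, $((A_1,A_0),A_2)$ and $((A_0,A_2),A_1)$, contribute $-\ep\sigma_1\sigma_2$ and $\sigma_2\sigma_1$.

\emph{Co-Jacobi.} Now the outputs form a chain, which we name in the same way. Orient $e_i$ so that its first output is $A_i$. Cutting off $A_2$ first contributes $-\ep\sigma_2\sigma_1$. Cutting off $A_1$ first contributes $\sigma_1\sigma_2$.

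\emph{Drinfeld compatibility.} Suppose that $e_1$ joins the two inputs and $e_2$ has both ends on one of them. Both sides of \eqref{E:drin} have the same symmetry under $\tau$. So we may assume that $e_2$ lies on the second input and that the first output contains the first input. With the orientations this dictates, the left side contributes $\sigma_1\sigma_2$ and the right side contributes $\ep\sigma_2\sigma_1$.

Otherwise both chords go from the first input to the second, and only the left side contributes. Number them so that the first output contains the arc leaving the initial end of $e_1$. The sheets are $(e_1,\bar e_2)$ and $(e_2,e_1)$, and they contribute $-\ep\sigma_1\sigma_2$ and $\sigma_2\sigma_1$.

\emph{Involutivity.} Let $e_i$ go from $a_i$ to $b_i$, with the ends in cyclic order $a_1,a_2,b_1,b_2$. The sheets are $(e_1,e_2)$, $(e_2,\bar e_1)$, $(\bar e_1,\bar e_2)$ and $(\bar e_2,e_1)$. They contribute $\sigma_1\sigma_2$ with signs $+,-,+,-$.
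\end{proof}

\subsection{Degenerate configurations}

At a point of $K^\circ$ no final output is a ghost. If the point is not generic, it is therefore of one of the following types.
\begin{enumerate}
\item[(a)] Two inputs are ghosts. This occurs only for the Jacobi identity.
\item[(b)] The first operation splits off a ghost at a point $a$, and the second joins this ghost to a point $b$ on a string of positive length. The case $b=a$ occurs only for involutivity.
\item[(c)] The first chord has distinct ends $a,b$ on strings of positive length, and the second chord joins the two junctions.
\item[(d)] At most one input is a ghost, and $|S|\le3$. The graph whose vertices are the points of $S$ and the ghost input, and whose edges are the two chords, is a forest.
\end{enumerate}

Types (b) and (c) can have too small a codimension. To remove most of them we use smooth invariant functions $f\colon M\to\R$. Primes denote derivatives along the flow. Call a point $a$ of a string \emph{good} if $(fu)'(a)\ne0$ for some $f$. A configuration of type (b) is good if its point $a$ is good. A configuration of type (c) is good if
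\begin{equation}\label{E:good}
(fu)'(a)<0<(fu)'(b)\quad\text{for some }f.
\end{equation}
Let $K'\subset K^\circ$ be the complement of the good configurations.

\begin{lem}\label{L:pushoff}
The subset $K'$ is closed, and $\beta$ is the image of a class $\beta'\in B^{2d-4}(K'/\hP)$. Given the metric, $\beta'$ is canonical and compatible with pullback.
\end{lem}

\begin{proof}
\emph{Type (b).} Near a good point $a$, the function $fu$ is strictly monotone, and the same holds for nearby strings. So there are no chords with two distinct ends near $a$. The points of $R_1$ at which a ghost is split off at a good point thus form an open set disjoint from $R_1^\circ$. Deleting them leaves $R_1$ proper over $\hP$ and does not change $\beta_1$. The target $k_{R_1^\circ}$ of $\beta_2$ is supported on the remaining closed set, so $\beta_2$ is the image of its restriction to that set.

\emph{Type (c).} Let $j_+$ be the junction at which the arc arriving at $a$ meets the arc leaving $b$, and let $j_-$ be the other one. Under \eqref{E:good}, $fu$ has a strict local minimum at $j_+$ and a strict local maximum at $j_-$, with the same value.

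We push the intermediate string off itself near $j_+$. Let $w=u'(b)-u'(a)$, regarded as a tangent vector at $j_+$. Extend it along the string in both directions by parallel transport. Let $\rho\ge0$ be a fixed bump function of the normalized parameters of the arcs adjacent to $j_+$, equal to $1$ near $j_+$ and supported in the nearest quarter of each. Let $l_1,l_2$ be the lengths of the two arcs determined by the first chord. Replace $u$ by
$$\exp_u(s\,l_1l_2\,\rho\,w),\qquad s\in[0,1].$$
This is a continuous family over $R_1\times[0,1]$, and it does not move ghosts.

Under \eqref{E:good} we have $df(w)>0$, so for small $s>0$ the push-off strictly increases $fu$ near $j_+$. A chord with one end near $j_+$ and the other near $j_-$ must have equal values of $fu$ at its ends. It therefore has $s=0$ and joins the junctions. All of this is locally uniform on $R_1$. Hence the good configurations of type (c), at $s=0$, form an open subset $O$ of the space of the second operation over $R_1\times[0,1]$.

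Let $i$ be the inclusion of $s=0$. The functor $i^!$ kills every sheaf pulled back from $R_1$, so $B^*(O/R_1\times[0,1])=0$. By \eqref{E:exact}, the class of the second operation lifts uniquely to the complement of $O$. Restricting this lift to $s=0$ and multiplying by $\beta_1$ gives $\beta'$. Compatibility with pullback follows from uniqueness.
\end{proof}

Let $U'\subset U$ be the image of $K'$. It contains $U_{\rm gen}$, and the image of $\beta'$ vanishes there by Lemma~\ref{L:generic}.

\begin{lem}\label{L:codim}
The space $U'\setminus U_{\rm gen}$ has codimension $\ge2d-3$, apart from two closed subsets on which $|S|=1$. These come from type (a) and from type (b) with $b=a$. Both have codimension $\ge d-1$.
\end{lem}

\begin{proof}
Fix a point of $P$. An end of a chord on a ghost can be moved to a prescribed point of that ghost by parallel transport, without changing the datum, so such ends contribute no parameters. We cover the data by countably many manifolds on which $\xi$, $S$ and the gluing isomorphisms are smooth. The image in $U$ of a compact piece is homeomorphic to its smooth image in the manifold of such tuples. By the countable sum theorem for dimension, it is enough to count parameters.

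\emph{Type (d).} The equations of the two chords are independent, since the graph is a forest and all its vertices but at most one can be moved freely by $\xi$. Each chord imposes $d$ conditions, and there are at most three free positions. The codimension is $\ge2d-3$.

\emph{Type (a).} If $|S|=2$, the same count gives $2d-2$. If $S=\{b\}$, then $u(b)$ lies on the orbit of a ghost input, say $G/H$. This orbit has codimension $d+\dim H$ in $M$. The datum consists of $b$ and an element of the isotropy group of $u(b)$. The codimension is at least $(d+\dim H)-1-\dim H=d-1$.

For the other types, stratify by the orbit type $(H)$ of $u(a)$ and put $\nu=\dim M_{(H)}/G$. The stratum $M_{(H)}$ has codimension $d-\nu+\dim H$. At each of its points, the slice theorem shows that the differentials of invariant functions form a space of covectors of dimension $\nu$. Requiring $u(a)\in M_{(H)}$ and choosing an element of the isotropy group of $u(a)$ therefore imposes $d-\nu$ conditions in total.

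\emph{Type (b).} The point $a$ is not good, which imposes $\nu$ conditions on the velocity. Allowing for the position of $a$, the codimension is $(d-\nu)+\nu-1=d-1$. This is the bound for $b=a$. If $b\ne a$, the second chord adds $d-1$, giving $2d-2$.

\emph{Type (c).} The first chord has codimension $d-2$. The second differs from it by an element of the isotropy group, which adds $d-\nu$. If the two velocities are linearly independent on the differentials of invariant functions, then \eqref{E:good} holds. Linear dependence imposes at least $\nu-1$ conditions, by the submersion property for $1$-jets. The total is at least $(d-2)+(d-\nu)+(\nu-1)=2d-3$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:general} and the low-dimensional cases}

Whenever $B^{2d-4}(U'\setminus U_{\rm gen})=0$, Lemma~\ref{L:generic} and \eqref{E:exact} show that $\beta'$ pushes forward to zero, and the relation holds.

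The exceptional subsets of Lemma~\ref{L:codim} do not occur for \eqref{E:cojac} and \eqref{E:drin}. So these relations always hold, by Lemma~\ref{L:vanish}. The same is true of \eqref{E:jac} when two arguments come from $\g$, since we can then take $\ell=1$ for those two. With \eqref{E:anti}, \eqref{E:compare} and Proposition~\ref{P:central}, this proves Theorem~\ref{T:general}.

The exceptional subset for \eqref{E:jac} lies over the complement of $P^\circ$. Its groups $B^j$ therefore vanish for $j\le d-1$, and \eqref{E:jac} holds in full if $2d-4\le d-1$, that is, if $d\le3$. The groups of the exceptional subset for \eqref{E:inv} vanish for $j<d-1$, so \eqref{E:inv} holds if $d\le2$. This proves case (3) and the last sentence of Theorem~\ref{T:IBL}.

\section{The Lie bialgebra of an orbifold}\label{S:orbifolds}

In this section $\XX$ is an orbifold. The two propositions below complete the proof of Theorem~\ref{T:IBL}.

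\subsection{The Jacobi identity}

\begin{prop}
If the orders of the isotropy groups are invertible in $k$, then \eqref{E:jac} holds on $V$.
\end{prop}

\begin{proof}
Let $n$ be the least common multiple of these orders. Represent $x\in V$ by a class $z$ on a finite complex $P$. The map $BS^1\to BS^1$ induced by the $n$th power has $k$-acyclic fibre $B(\Z/n)$. Replacing $P$ by a finite complex that maps to the homotopy pullback, we may assume that $C=W/(\Z/n)$ for a circle bundle $W\to P$.

The family pulled back to $W$ is marked. The holonomy of a ghost has order dividing $n$, so the flow trivializes this marked family along each fibre of $W$ over a ghost. The marked family therefore descends to the space $\overline W$ obtained by collapsing those fibres. The first higher direct image of $k$ under $\overline W\to P$ is $k_{P^\circ}$. Integration over the fibres is thus a class $\omega\in B^{-1}(\overline W/P)$. We call
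$$\tilde x=\tfrac1n[\omega\cap z]\in H_*(\LX)$$
a \emph{lift} of $x$. We do not need it to be unique. Lifts have three properties.

(i) \emph{For an absolute class $y$, the class $Ty$ is a lift of $\pr y$.} Take $\ell=1$.

(ii) \emph{$D\tilde x=0$.} A class transferred to a circle bundle pushes forward to zero in the base. For a family of ghosts, the marked family on $W$ is pulled back from $P$, so $T$ kills the image of $H_*(\St_0)$. In general, Lemma~\ref{L:families}(2) for $\overline W{}^\circ\to P^\circ$ gives $\pr q_*\tilde x=0$. So $q_*\tilde x$ lies in that image, and $D\tilde x=Tq_*\tilde x=0$.

(iii) \emph{$\mu(x\otimes y)=\pm\pr q_*(\tilde x\star\tilde y)$, with the sign of \eqref{E:compare}.} Thicken the product of the two families. The product $n^2\,\tilde x\star\tilde y$ is computed by $(\omega\times\omega)\theta$ on the space of chords between the marked points. As in Proposition~\ref{P:central}, we may concatenate with the fraction $\lambda$ prescribed by the lengths. The locus where the output is not a ghost maps properly to $R_\mu^\circ$, compatibly with outputs. Over $\hP^\circ$ this map is a covering of degree $n^2$, and the class pushes forward to $n^2\sigma_e$. By the uniqueness in Proposition~\ref{P:extension}, it pushes forward to $n^2$ times the class defining $\mu$.

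By (i) and (iii), $\pm D(\tilde x\star\tilde y)$ is a lift of $\mu(x\otimes y)$. Hence
$$\mu(\mu(x\otimes y)\otimes w)=\pm\pr q_*\big(D(\tilde x\star\tilde y)\star\tilde w\big).$$
We conclude as in \cite[Theorem 6.1]{CS1}. By (ii), the BV identity says that the signed cyclic sum of the classes $D(\tilde x\star\tilde y)\star\tilde w$ is $\pm D(\tilde x\star\tilde y\star\tilde w)$. This is killed by $q_*$.
\end{proof}

\subsection{Involutivity}

\begin{prop}
Suppose that $d=3$, or that $d>3$ and the orders of the isotropy groups are invertible in $k$. Then $\mu\delta=0$.
\end{prop}

\begin{proof}
We use the notation of Section~\ref{S:relations}. The space $K^\circ$ lies over $P^\circ$, where the class $\beta$ does not depend on the value of $\ell$. We may therefore take $\ell=1$ on all of $P$, and restrict to the original $P^\circ$ at the end.

For a map $Y\to\XX$ write $\Lambda_Y=Y\times_\XX\IX$. A point $(a,g)$ of $\Lambda_C$ defines a surgery datum with $S=\{a\}$, namely regluing at $a$ by $g$. We add $\Lambda_C$ to $K$ as a further component carrying the zero class, so that $U$ contains all these data.

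\smallskip
\emph{Step 1: the remaining class.} Let $Z\subset U'$ be the exceptional subset of Lemma~\ref{L:codim}. The image of $\beta'$ vanishes on $U'\setminus Z$, by Lemmas~\ref{L:generic} and~\ref{L:codim}. Moreover $B^{2d-5}(U'\setminus Z)=0$, since this space has codimension $\ge2d-4$. So the image of $\beta'$ lifts uniquely to $B^{2d-4}(Z/\hP)$. Restricting to $\xi=0$ gives a class in
$$B^{2d-4}(\Lambda_C/P)\cong B^{2d-3}(\Lambda_C/C),$$
where the isomorphism is integration along the circles. The class is given with support over the points of $C$ that are not good. By uniqueness it is independent of the thickening and compatible with pullback.

For a compact smooth marked family $Q$ with $\ell=1$, pull this class back along the marking. We obtain a natural class
$$c(Q)\in B^{2d-3}(\Lambda_Q/Q),$$
supported over the locus where the marked point is not good. The class of $P$ is $c(C)$, where $C$ carries the tautological marking. It suffices to show that $c(Q)$ always vanishes.

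\smallskip
\emph{Step 2: $c(Q)$ depends only on an arc around the marked point.} Suppose that two marked families over $Q$ agree on such an arc. Splitting the sections $v_i$ by a partition of unity on the circle, we can choose thickenings that agree on a smaller arc $J$. The open subsets of $K'$ and of $U'$ on which $S\subset J$ are then the same for the two families.

So are the classes on them. The chord classes involve $u$ only at the ends of the chords, and the push-off over $J$ involves $u$ only on $J$. The other classes are the extension in Proposition~\ref{P:extension}, the lift in Lemma~\ref{L:pushoff}, and the lift in Step 1. Each is characterized by a uniqueness statement that holds on every open subset. For the first of them we again choose thickenings of the intermediate strings that agree near the ends in question.

\smallskip
\emph{Step 3: $c(Q)$ depends only on the evaluation $Q\to\XX$ at the marked point.} A homotopy of families that fixes this evaluation does not change $c(Q)$, because $\Lambda_{Q\times[0,1]}=\Lambda_Q\times[0,1]$. Reparametrization along the flow deforms any family, in this way, to one that is constant near the marked point. The flow trivializes $E$ there. Now apply Step 2.

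\smallskip
\emph{Step 4: localization.} Choose an invariant Morse function $f$ on $M$ \cite{Wa}. Every map from a compact space to $\XX$ factors through
$$Q=M_0\times_G\mathsf E.$$
Here $\mathsf E$ is a compact free $G$-manifold, as highly connected as we wish. The submanifold $M_0\subset M$ is compact, invariant and of codimension zero, with no critical point on its boundary. By naturality it suffices to treat such a $Q$. By Step 3 we may use the family with trivial holonomy
$$t\mapsto\exp_x\big(\sin(2\pi t)\,\nabla f(x)\big),\qquad x\in M_0.$$
Its marked point is good unless $x$ is critical. Hence $c(Q)$ is a finite sum of classes $c_x$, one for each critical orbit.

If this orbit is $G/H$, it defines a submanifold $Q_x=\mathsf E/H$ of codimension $d$ in $Q$. The space $\Lambda_{Q_x}$ is the finite covering $\coprod_{(g)}\mathsf E/Z_H(g)$ of $Q_x$, where $(g)$ runs over the conjugacy classes of $H$. By the Thom isomorphism,
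$$c_x\in B^{2d-3}(\Lambda_{Q_x}/Q)\cong\bigoplus_{(g)}H^{d-3}\big(\mathsf E/Z_H(g);k\big).$$
If $d>3$ and $|H|$ is invertible, this group is zero for $\mathsf E$ sufficiently connected.

Finally let $d=3$. By the equivariant Morse lemma, the orbit has a tubular neighbourhood on which $f$ is invariant under the involution $\iota$ that acts by $-1$ on the slice. The class $\beta$ does not depend on the metric, so we may assume that $\iota$ is an isometry near each critical orbit in $M_0$. Then $\iota$ preserves our family near $Q_x$ and reverses the orientation of $M$. It changes the sign of each of the two chord classes, so it fixes $c_x$. But it fixes $\Lambda_{Q_x}$ and reverses the normal orientation of $Q_x$, so it acts by $-1$ on the group above. Thus $2c_x=0$.

The construction of $c_x$ works equally over $\Z$, and by uniqueness it commutes with change of coefficients. Over $\Z$ the class lies in a group $H^0$, which is torsion-free. Hence $c_x=0$ over every field.
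\end{proof}

\section{Some examples}\label{S:examples}

\subsection{Classifying stacks}

\begin{cor}
Let $H$ be a compact Lie group whose adjoint action preserves orientation. The string Lie algebra $H^{S^1}_*(\mathrm L[*/H];k)$ is abelian for every field $k$.
\end{cor}

\begin{proof}
The map $\Lambda[*/H]\to\mathrm L[*/H]$ is a weak equivalence, so every class is a ghost class. Apply Proposition~\ref{P:central}.
\end{proof}

This is proved in \cite[\S9.4]{GN} for connected groups in characteristic zero, and for finite groups of order invertible in $k$. See \cite{KM} for further connected cases. In \cite[\S9.4]{GN} it is suggested that the Lie algebra of a finite group should be non-abelian when the characteristic divides its order. The corollary shows that this does not happen.

\subsection{Turaev cobracket for $2$-dimensional orbifolds}

Let $\XX$ be a connected, reduced, oriented $2$-dimensional orbifold with finitely many cone points. Then $V_0$ is spanned by the conjugacy classes of $\pi_1\XX$, modulo the ghost classes. These are the trivial class and the powers of the small loops around the cone points.

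Every class is represented by a loop $\alpha$ that avoids the cone points and has only transverse double points. Take $P$ to be a point. Each double point $x$ gives two oriented chords, on which $\sigma_e$ is the intersection sign. Up to one universal sign,
$$\delta(\alpha)=\sum_x\big(\alpha^1_x\otimes\alpha^2_x-\alpha^2_x\otimes\alpha^1_x\big),$$
where $\alpha_x^1,\alpha_x^2$ are the two loops based at $x$, ordered by the orientation, and ghost classes are set to zero. By Theorem~\ref{T:IBL}, this cobracket and the orbifold Goldman bracket of \cite[\S11]{GN} make $V_0$ an involutive Lie bialgebra over any field.

\begin{ex}
Let $\XX=\Sigma\times[*/H]$, with $\Sigma$ an oriented surface and $H$ finite. A free loop is a pair $(\alpha,g)$, and it is a ghost class when $\alpha$ is contractible. Each ordered double point of $\alpha$ now carries $|H|$ chords, and
$$\delta(\alpha,g)=\sum_x\ \sum_{g_2g_1=g}\Big((\alpha_x^1,g_1)\otimes(\alpha_x^2,g_2)-(\alpha_x^2,g_2)\otimes(\alpha_x^1,g_1)\Big).$$
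\end{ex}

\end{document}
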